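\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nA}{\mathbb{A}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\amj}{a_{\mathrm{MJ}}}
\newcommand{\mldmj}{\operatorname{mld}_{\mathrm{MJ}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[MJ-singularities of generic links via jets]{Mather-Jacobian singularities of generic links via jet schemes}
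\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Niu's theorem that MJ-canonical and MJ-log canonical singularities pass from a variety to its generic link. The proof counts jets by linear algebra over $k[\tau]/(\tau^{m+1})$. The same count recovers the comparison of minimal log discrepancies under generic linkage, and shows that a generic link of an MJ-log canonical local complete intersection is MJ-canonical.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be a subvariety of codimension $c$ in a nonsingular affine variety. If one forms $c$ linear combinations of the equations of $X$ with indeterminate coefficients, they define a complete intersection $V$ with two components. One is $X$, with the new variables adjoined, and the other is the generic link $Y$. This construction is due to Huneke and Ulrich (\cite{HU85}, \cite{HU87}), who built on the liaison theory of Peskine and Szpiro \cite{PS74}.

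The singularities of $Y$ were studied by Chardin and Ulrich \cite{CU02} when $X$ is a local complete intersection with rational singularities, and by Niu \cite{Niu14} by means of multiplier ideals and log canonical thresholds. For analogues in positive characteristic see \cite{MPRTZ} and \cite{Pan}. Since $Y$ need not be $\mathbb{Q}$-Gorenstein, it is natural to measure its singularities by the Mather-Jacobian (MJ) discrepancies of \cite{Ish13}, \cite{dFD14} and \cite{EI15}. The aim of this paper is to give a simpler proof of the main theorem of \cite{Niu18}.

\begin{theorem}[Niu]\label{main}
If a variety is MJ-canonical (resp.\ MJ-log canonical), then so is each of its generic links.
\end{theorem}

We prove this in Section 3 (Theorem \ref{thm:generic}). The version for links by general equations is deduced in Section 4 (Corollary \ref{cor:general}).

The only earlier proof that we know is the original one. There the MJ-log canonical case is derived from \cite{Niu14}. For the MJ-canonical case, the log canonical centers of the ambient pair defined by $V$ are determined by means of a factorizing resolution, further blowups, a perturbation of the pair and the connectedness theorem. The centers in $Z=X\cap Y$ are then excluded for $Y$ by its normality, which comes from \cite{Niu14} and the rationality of MJ-canonical singularities. Ishii and Niu \cite{IN} later compared minimal log discrepancies of general links at a closed point fixed in advance, using log resolutions and Bertini's theorem; for Theorem \ref{main} they refer to \cite{Niu18}.

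Of these tools we need none in Section 3. Our one input from singularity theory is the Inversion of Adjunction, on which \cite{Niu18} also rests. We use it in its jet-theoretic form, so that the problem is to bound the codimension of the $m$-jets of $Y$ with origin in $Z$. The ambient jets having contact order $e$ with $X$ have codimension at least $ce$. Over each of them, the equations of $V$ impose $c(m+1-e)$ linear conditions on the coefficients. The sum is $c(m+1)$, which is the MJ-log canonical bound. The MJ-canonical bound asks for one more condition. Where $X$ is not a local complete intersection the hypothesis provides it, and elsewhere Cramer's rule does.

Thus the MJ-canonical hypothesis is used only along the locus where $X$ is not a local complete intersection. This gives a stronger statement (Proposition \ref{prop:count}), from which the second theorem of \cite{Niu18} also follows for generic links (Theorem \ref{thm:mld}).

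\begin{theorem}\label{second}
Let $X$ be an MJ-log canonical variety, let $N$ be the locus where it is not a local complete intersection, and let $Y$ be a generic link, with $Z=X\cap Y$. Then
$$\mldmj(Z;Y)\geq \min\{1,\mldmj(N;X)\}.$$
\end{theorem}

The method of bounding singularities by stratifying jet schemes is Musta\c{t}\u{a}'s (\cite{Mus01}, \cite{Mus02}). The linearity of the equations of $V$ in the coefficients is used, on a resolution, in \cite{Niu14} and \cite{Niu18}, and the determinant lying in a link of a complete intersection is classical \cite{Nor63}. Our argument needs no information on the singularities of $Z$, and we do not reprove the supplementary results on them in \cite[Theorem 3.4(2)]{Niu18}. In Example \ref{ex:Z} we observe that $Z$ can be more singular than was conjectured there.

\section{Mather-Jacobian singularities and jet schemes}

\noindent The ground field $k$ is algebraically closed of characteristic zero, and varieties are integral. The empty set has codimension $+\infty$, and $\inf\emptyset=+\infty$. In this section $S$ is a reduced closed subscheme of pure codimension $c$ and dimension $d$ in a nonsingular variety $A$. General references are \cite{EI15} and \cite{EM09}.

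\begin{definition}
Let $E$ be a prime divisor on a resolution $\varphi:S'\to S$. With $\Jac_\varphi=\Fitt_0(\Omega_{S'/S})$ and $\Jac_S=\Fitt_d(\Omega_S)$, the \emph{MJ-discrepancy} of $E$ is
$$\amj(E;S)=\ord_E(\Jac_\varphi)-\ord_E(\Jac_S).$$
The divisor $E$ is \emph{exceptional} if $\varphi$ is not an isomorphism at its generic point. One calls $S$ \emph{MJ-canonical} (resp.\ \emph{MJ-log canonical}) if $\amj(E;S)\geq 0$ (resp.\ $\geq -1$) for all exceptional $E$. For a nowhere dense closed subset $W\subset S$, set
$$\mldmj(W;S)=\inf\{\amj(E;S)+1 \mid \text{the center of $E$ lies in $W$}\}.$$
If this number is negative, then it is $-\infty$ (by convention when $d=1$); see \cite[Remark 2.8]{EI15}.
\end{definition}

Put $\Lambda_m=k[\tau]/(\tau^{m+1})$. An \emph{$m$-jet} of $S$ is a $k$-morphism $\gamma:\Spec\Lambda_m\to S$, and its \emph{origin} is the image of the closed point. A function $h$ regular at the origin has a value $h(\gamma)\in\Lambda_m$. The $m$-jets are the closed points of a scheme $J_mS$ of finite type, and we write $J_m(S,W)$ for the closed set of jets with origin in $W$. A jet of $A$ belongs to $J_mS$ exactly when the local equations of $S$ vanish on it. The functor $J_m$ commutes with products. As $A$ is nonsingular, the truncation $J_mA\to J_lA$, for $l\leq m$, is a locally trivial fibration in affine spaces, so taking preimages under it preserves codimension.

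\begin{theorem}[Inversion of Adjunction, \cite{Ish13}, \cite{dFD14}]\label{thm:ia}
For every nowhere dense closed subset $W\subset S$,
$$\mldmj(W;S)=\mld(W;A,I_S^c)=\inf_{m\geq 0}\bigl\{\codim (J_m(S,W),J_mA)-c(m+1)\bigr\}.$$
\end{theorem}

The middle term is the usual minimal log discrepancy. Its expression by jets goes back to \cite{EMY03} and underlies the proof of the first equality. The theorem is stated in this form in \cite[Propositions 2.9 and 2.13]{EI15}. The standing assumptions there that $S$ is affine and connected and that $k$ is uncountable are harmless, because all three numbers can be computed on an open cover and are unchanged by enlarging the algebraically closed field.

\begin{proposition}\label{prop:crit}
Let $W\subset S$ be closed and nowhere dense.
\begin{itemize}
\item[(1)] If $S$ is MJ-canonical (resp.\ MJ-log canonical), then $\mldmj(W;S)\geq 1$ (resp.\ $\geq 0$). The converse holds if $S\setminus W$ is nonsingular.
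\item[(2)] If $S$ is MJ-log canonical, then $\codim(J_mS,J_mA)\geq c(m+1)$ for all $m$.
\end{itemize}
\end{proposition}

\begin{proof}
If the center of $E$ meets the nonsingular locus, then $\ord_E(\Jac_S)=0$, so $\amj(E;S)\geq 0$. Every other $E$ is exceptional. This gives (1). For (2), the jets with origin in the nonsingular locus have codimension exactly $c(m+1)$. To the remaining jets apply (1) and Theorem \ref{thm:ia} with $W=\Sing S$.
\end{proof}

\section{Generic links of affine varieties}

\noindent In this section we prove Theorems \ref{main} and \ref{second}. We follow the notation of \cite{Niu18}, in which the subscript $k$ marks an object before the variables are adjoined.

\begin{definition}\label{def:generic}
Let $X_k$ be a closed subvariety of codimension $c\geq 1$ in a nonsingular affine variety $A_k=\Spec R_k$, and let $f=(f_1,\dots,f_t)^T$ be a column of generators of $I_{X_k}$. Let $M$ be the affine space of $c\times t$ matrices, with coordinates $U=(U_{ij})$. Put
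$$R=R_k[U],\qquad A=\Spec R=A_k\times M,\qquad X=X_k\times M.$$
Let $V\subset A$ be defined by the $c$ entries of $Uf$. The \emph{generic link} of $X_k$ with respect to $f$ is the subscheme $Y\subset A$ with ideal $I_Y=(I_V:I_X)$. We write $Z=X\cap Y$.
\end{definition}

\begin{remark}\label{rmk:basic}
(1) The scheme $V$ is a reduced complete intersection, $Y$ is a variety of codimension $c$, and $X$ and $Y$ are the two irreducible components of $V$ \cite[2.1, 2.5, 2.6]{HU85}.

(2) The open set $Y\setminus Z=V\setminus X$ is nonsingular. Indeed, the vector $f$ has no zero on $A_k\setminus X_k$, so the equations $Uf=0$ define a vector bundle over this set.

(3) We denote by $N\subset X_k$ the set of points at which $I_{X_k}$ cannot be generated by $c$ elements. It is closed and contained in $\Sing X_k$.
\end{remark}

An $m$-jet of $A$ is a pair $(\gamma,u)$, where $\gamma\in J_mA_k$ and $u\in J_mM$ is a $c\times t$ matrix over $\Lambda_m$. The \emph{order} of $\gamma$ is the integer $e\in\{0,\dots,m+1\}$ for which
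$$(f_1(\gamma),\dots,f_t(\gamma))=(\tau^e)\subseteq\Lambda_m.$$
It is positive exactly when the origin of $\gamma$ lies on $X_k$. We first fix $\gamma$ and count the conditions on $u$.

\begin{lemma}\label{lem:fiber}
Let $\gamma\in J_mA_k$ have origin $x\in X_k$ and order $e$, and let $F_\gamma=\{u\in J_mM\mid(\gamma,u)\in J_mY\}$. Then
$$\codim(F_\gamma,J_mM)\geq c(m+1-e),$$
and the inequality is strict if $x\notin N$.
\end{lemma}

\begin{proof}
Since $Y\subseteq V$, the closed set $F_\gamma$ lies in the linear space
$$L_\gamma=\{u\in J_mM\mid uf(\gamma)=0\}.$$
The $k$-linear map $u\mapsto uf(\gamma)$ has image $(\tau^e\Lambda_m)^{\oplus c}$, so $L_\gamma$ has codimension $c(m+1-e)$. As $L_\gamma$ is irreducible, it remains to find one element of $L_\gamma\setminus F_\gamma$ when $x\notin N$.

In that case, by Nakayama's lemma, $c$ of the $f_j$ generate $I_{X_k}$ at $x$. The ideals of $\Lambda_m$ form a chain, so the value of one of these on $\gamma$ generates $(\tau^e)$. After renumbering the $f_j$ and the columns of $U$, we may assume that the entries of $g=(f_1,\dots,f_c)^T$ generate $I_{X_k}$ at $x$, and that
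$$f_i(\gamma)=b_if_1(\gamma)\quad\text{with } b_i\in\Lambda_m,\quad 2\leq i\leq c.$$
Write $f=Bg$, where $B$ is a $t\times c$ matrix over $\sO_{A_k,x}$ whose top $c\times c$ block is the identity. In the ring $\sO_{A_k,x}[U]$ we have $Uf=(UB)g$. Multiplying by the adjugate of $UB$ shows that $\det(UB)\,g$ has its entries in $I_V$. Therefore
$$\Delta:=\det(UB)\in I_Y\cdot\sO_{A_k,x}[U].$$

Now take $u=(P\mid 0)$, where $P$ is the $c\times c$ matrix
$$P=\begin{pmatrix}\tau^m&0&\cdots&0\\ -b_2&1& &0\\ \vdots& &\ddots& \\ -b_c&0& &1\end{pmatrix}.$$
Since $\tau$ divides $f_1(\gamma)$, we have $uf(\gamma)=Pg(\gamma)=0$, so $u\in L_\gamma$. On the other hand $\Delta(\gamma,u)=\det P=\tau^m\neq 0$, so $u\notin F_\gamma$.
\end{proof}

Letting $\gamma$ vary, we obtain Theorem \ref{second}.

\begin{proposition}\label{prop:count}
Assume that $X_k$ is MJ-log canonical, and put $\epsilon=\min\{1,\mldmj(N;X_k)\}$. Then $\mldmj(Z;Y)\geq\epsilon$.
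\end{proposition}

\begin{proof}
By Theorem \ref{thm:ia}, we have to show for each $m$ that $J_m(Y,Z)$ has codimension at least $c(m+1)+\epsilon$ in $J_mA_k\times J_mM$. If $(\gamma,u)\in J_m(Y,Z)$, then the order $e$ of $\gamma$ lies in $\{1,\dots,m+1\}$, and the truncation of $\gamma$ to level $e-1$ belongs to $J_{e-1}X_k$. It suffices to treat each $e$ separately, and we divide the jets $\gamma$ of order $e$ into two locally closed sets.

Those with origin in $N$ truncate into $J_{e-1}(X_k,N)$, so by Theorem \ref{thm:ia} they have codimension at least $ce+\epsilon$ in $J_mA_k$. By Lemma \ref{lem:fiber}, the jets of $Y$ above them have codimension at least
$$(ce+\epsilon)+c(m+1-e)=c(m+1)+\epsilon.$$
Those with origin outside $N$ have codimension at least $ce$, by Proposition \ref{prop:crit}(2). By the strict inequality in Lemma \ref{lem:fiber}, the jets of $Y$ above them have codimension at least
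\[ce+\bigl(c(m+1-e)+1\bigr)\geq c(m+1)+\epsilon.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:generic}
If $X_k$ is MJ-canonical (resp.\ MJ-log canonical), then so is $Y$. If $X_k$ is MJ-log canonical and a local complete intersection, then $Y$ is MJ-canonical.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:crit}(1), the number $\epsilon$ in Proposition \ref{prop:count} is nonnegative, and it equals $1$ if $X_k$ is MJ-canonical or $N$ is empty. Now $\mldmj(Z;Y)\geq\epsilon$ and $Y\setminus Z$ is nonsingular, so the converse in Proposition \ref{prop:crit}(1) applies to $Y$.
\end{proof}

\section{Variants and an example}

\noindent We begin with the comparison of minimal log discrepancies in \cite[Theorem 4.2]{Niu18}. No assumption is made here on the singularities of $X_k$.

\begin{theorem}[Niu]\label{thm:mld}
In the setting of Definition \ref{def:generic},
$$\mld(Z;A,I_V^c)\leq\mld(Z;A,I_X^c)\leq\mld(Z;A,I_Y^c).$$
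\end{theorem}

\begin{proof}
The inclusion $I_V\subseteq I_X$ gives the inequality on the left. By Theorem \ref{thm:ia} it remains to show that $\mu:=\mldmj(Z;X)$ is at most $\mldmj(Z;Y)$, and we may assume $\mu\geq 0$.

The variety $Y$ contains $(A_k\setminus X_k)\times\{0\}$ and hence its closure, so $X_k\times\{0\}\subseteq Z$. Thus $J_mX_k\times J_m(M,\{0\})\subseteq J_m(X,Z)$, and Theorem \ref{thm:ia} gives $\codim(J_mX_k,J_mA_k)\geq c(m+1)-ct$ for all $m$. It follows that $\mldmj(\Sing X_k;X_k)\neq-\infty$, so $X_k$ is MJ-log canonical.

At a closed point $(x,u)\in X\setminus Z$ we have $I_X=I_V$, so the $c$ entries of $uf$ generate $I_{X_k}$ at $x$. This has two consequences. First, $N\times M\subseteq Z$, and hence by Theorem \ref{thm:ia}
$$\mu\leq\mldmj(N\times M;X)=\mldmj(N;X_k).$$
Second, let $x\in X_k\setminus N$ and write $f=Bg$ as in Lemma \ref{lem:fiber}. Since $g$ is a minimal system of generators at $x$, the fiber of $Z$ over $x$ contains the hypersurface $\det(uB(x))=0$ of $M$. So $Z$ has codimension one in $X$, and the term $m=0$ in Theorem \ref{thm:ia} gives $\mu\leq 1$. Proposition \ref{prop:count} now yields $\mu\leq\epsilon\leq\mldmj(Z;Y)$.
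\end{proof}

Next we replace the variables by general scalars. The following definition covers both geometric settings of \cite[Section 4]{Niu18}.

\begin{definition}\label{def:general}
Let $X_k$ be a closed subvariety of codimension $c\geq 1$ in a nonsingular variety $A_k$, not necessarily affine. Suppose that $X_k$ is the zero scheme of sections $f=(f_1,\dots,f_t)^T$ of a line bundle. For a $c\times t$ matrix $u$ over $k$, let $V_u$ be the zero scheme of $uf$, and let $Y_u$ be defined by $(I_{V_u}:I_{X_k})$. For general $u$ we call $Y_u$ a \emph{general link} of $X_k$.
\end{definition}

\begin{corollary}\label{cor:general}
Assume that $X_k$ is MJ-canonical (resp.\ MJ-log canonical). Then a general link $Y_u$, if nonempty, is reduced of pure codimension $c$ and MJ-canonical (resp.\ MJ-log canonical).
\end{corollary}

\begin{proof}
This is the usual passage to a general fiber. Using a finite affine cover that trivializes the line bundle, we reduce to the setting of Definition \ref{def:generic}. Let $u\in M$ be general. As the characteristic is zero, the fibers of $V$ and $Y$ over $u$ are reduced. Their components have codimension $c$ in $A_k$, while the fiber $Z_u$ of $Z$ has larger codimension. So the fiber of $Y$ is the union of the components of $V_u$ other than $X_k$, which is $Y_u$. By generic smoothness, $Y_u\setminus Z_u$ is nonsingular.

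Take a log resolution $A'\to A$ of $I_Y\cdot I_Z$. Generic smoothness, applied to $A'$ and to the strata of its normal crossing divisor, shows that the fiber $A'_u\to A_k$ is a log resolution of $I_{Y_u}\cdot I_{Z_u}$. Its relative canonical divisor and the divisors of the two ideals are obtained by restriction from $A'$, with the same coefficients. Computing minimal log discrepancies on these two resolutions \cite[Proposition 7.2]{EM09}, we get
$$\mld(Z_u;A_k,I_{Y_u}^c)\geq\mld(Z;A,I_Y^c).$$
By Theorems \ref{thm:ia} and \ref{thm:generic} and Proposition \ref{prop:crit}(1), this gives $\mldmj(Z_u;Y_u)\geq 1$ (resp.\ $\geq 0$), and the converse in Proposition \ref{prop:crit}(1) finishes the proof.
\end{proof}

When $X_k$ is MJ-canonical, the ideal $I_Z=I_X+I_Y$ defines a variety of codimension $c+1$, and Niu conjectured that it is again MJ-canonical \cite[Corollary 3.7 and Conjecture 4.4]{Niu18}. We close by showing that Theorem \ref{main} does not extend to $Z$ in this way.

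\begin{example}\label{ex:Z}
Let $X_k\subset\nA^9$ be the variety of $3\times 3$ matrices $(x_{ij})$ of rank at most one, and let $f$ consist of the nine $2\times 2$ minors. Here $c=4$. Blowing up the origin and then the strict transform of $X_k$ gives a log resolution, whose two divisors have log discrepancies $9-4\cdot 2=1$ and $0$ with respect to $I_{X_k}^4$. Only the first lies over the origin, which is the only singular point of $X_k$. Hence $X_k$ is MJ-canonical.

Grade $R$ by $\deg x_{ij}=1$ and $\deg U_{ij}=0$. The ring $R_k/I_{X_k}$ is Gorenstein, and its minimal free resolution ends in $R_k(-6)$ \cite{GN72}. Since $I_V$ is generated by a regular sequence of four elements of degree two,
$$I_Y/I_V\cong\Hom_R(R/I_X,R/I_V)\cong\Ext^4_R(R/I_X,R)(-8)\cong (R/I_X)(-2).$$
Therefore $I_Z$ is generated in degree two. The exceptional divisor of the blowup of $A$ along $\{0\}\times M$ then has log discrepancy $9-5\cdot 2=-1$ with respect to $I_Z^5$. By Theorem \ref{thm:ia} and Proposition \ref{prop:crit}(1), $Z$ is not even MJ-log canonical.
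\end{example}

\end{document}
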